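\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\SN}{\mathcal S_{[N]}}
\newcommand{\SSN}{\mathcal S_{[N]}^{++}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\diff}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}

\title{Fisher information of determinantal point processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinantal point processes (DPPs) are a standard model for random subsets with diverse elements. Brunel, Moitra, Rigollet and Urschel determined the null space of the Hessian of their expected log-likelihood at the true kernel, and with it the kernels whose Fisher information is invertible. Their proof is an induction along shortest paths that rests on a cofactor expansion. Here we prove the full theorem without paths, cofactors or induction, by shifting the diagonal of the kernel so that a prescribed vector becomes a null vector. As a by-product, we show that for well-scaled irreducible kernels the Fisher information is at worst exponentially small in the dimension.
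\end{abstract}

\section{Introduction}

Determinantal point processes (DPPs) are random sets whose probabilities are given by the principal minors of a matrix, called the kernel. They originate in the study of fermions~\cite{Mac75} and are now widely used in machine learning to select diverse subsets~\cite{KT12}. In applications the kernel has to be estimated, and the accuracy of the maximum likelihood estimator (MLE) is governed by the curvature of the expected log-likelihood at the true kernel.

Brunel, Moitra, Rigollet and Urschel~\cite[Theorem~8]{BMRU17a} found exactly the directions in which this curvature vanishes. Their proof reappears in~\cite[Theorem~3]{BMRU17b}, and we know of no other. It first writes the Hessian as a variance, and then treats the entries of a null direction one at a time, by strong induction on a graph distance. Each step restricts the kernel to a shortest path, expands a cofactor as a sum over bijections, and shows by a second induction that only one term survives. The converse relies on a decomposition lemma for sign matrices. The Fisher information has since been studied for nonsymmetric kernels~\cite{GBDK19}, in other coordinates~\cite{HY24}, and for processes of fixed cardinality~\cite{HY26}.

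In this paper, we treat all the entries of a null direction $H$ at once, through its quadratic form. Given a kernel $L$ and a vector $v$ with no zero coordinate, there is a diagonal matrix $X$ such that $(L+X)v=0$. The function $\det(L+X+tH)$ is a linear combination of principal minors of $L+tH$, and its derivative at $t=0$ is a multiple of $v^\top Hv$. For irreducible $L$, the multiplier is nonzero on a nonempty open set of vectors $v$. Hence, if $H$ moves no principal minor to first order, then $H=0$. This gives the theorem of~\cite{BMRU17a} (Theorem~\ref{thm:main} below), using only elementary properties of determinants. The same identity also yields an explicit lower bound on the curvature (Proposition~\ref{prop:lower}), which the proof of the theorem does not need.

Several ingredients come from elsewhere. The reduction to principal minors is the textbook formula for the Fisher information, and is in substance the first step of~\cite{BMRU17a}. The polynomial $\det(L+X)$ is a classical tool for comparing matrices with equal principal minors~\cite{HL84,AV21,AlA26}. In particular, Hartfiel and Loewy~\cite[Theorem~1]{HL84} showed that the adjugate of $L+X$ has no identically zero entry when $L$ is irreducible; this is close in spirit to our use of irreducibility, though we do not rely on it. Solving $(L+X)v=0$ for $X$ is the familiar way to recover a potential from a wave function without nodes, and Lemma~\ref{lem:key} is a determinantal form of the first-order perturbation formula for a simple eigenvalue. Our contribution is to combine these ideas, with $v$ rather than $X$ as the free variable.

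Section~\ref{sec:dpp} recalls the model, Section~\ref{sec:geometry} states the results, and Section~\ref{sec:conclusion} concludes. The proofs are in Section~\ref{sec:proofs}.

\subsubsection*{Notation.}
Let $[N]=\{1,\dots,N\}$. We write $\SN$ for the real symmetric $N\times N$ matrices and $\SSN$ for the positive definite ones. For $J\subseteq[N]$, $A_J$ is the principal submatrix of $A$ indexed by $J$, and $A'=A_{\{2,\dots,N\}}$. The empty matrix has determinant $1$. The diagonal matrix with diagonal $x$ is $\Diag(x)$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

\section{Determinantal point processes and their graphs}
\label{sec:dpp}

Multilinearity of the determinant in the columns gives, for every $N\times N$ matrix $M$ and every $x\in\R^N$,
\begin{equation}\label{eq:expand}
\det\big(M+\Diag(x)\big)=\sum_{J\subseteq[N]}\det(M_J)\prod_{j\notin J}x_j .
\end{equation}
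Taking $x=(1,\dots,1)$ shows that, for $L\in\SSN$, the positive numbers
\[
p_J(L)=\frac{\det(L_J)}{\det(I+L)},\qquad J\subseteq[N],
\]
sum to one. They form the law of the \emph{DPP with kernel $L$}.

The \emph{determinantal graph} $\cG_L$ has vertex set $[N]$, and distinct vertices $i,j$ are adjacent when $L_{i,j}\ne0$. Its connected components are the \emph{blocks} of $L$. We write $i\sim_L j$ when $i$ and $j$ lie in the same block, which includes the case $i=j$. The kernel is \emph{irreducible} if it has a single block.

In~\cite{BMRU17a}, irreducibility means that there are $2^{N-1}$ distinct matrices $DLD$ with $D$ diagonal and $D_{i,i}=\pm1$. The two definitions agree, because $DLD=L$ exactly when the diagonal of $D$ is constant on each block.

\section{Geometry of the expected log-likelihood}
\label{sec:geometry}

\subsection{Definitions}

Fix a true kernel $L^*\in\SSN$. The expected log-likelihood of one observation is
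\[
\Phi(L)=\sum_{J\subseteq[N]}p_J(L^*)\log p_J(L),\qquad L\in\SSN .
\]
We denote its Hessian at $L^*$ by $\diff^2\Phi(L^*)$. The \emph{Fisher information} is the quadratic form $H\mapsto-\diff^2\Phi(L^*)(H,H)$ on $\SN$.

\subsection{Directions of zero curvature}

The following is the main theorem of~\cite{BMRU17a}.

\begin{theorem}\label{thm:main}
Let $L^*\in\SSN$ and $H\in\SN$. Then $\diff^2\Phi(L^*)(H,H)\le0$, with equality if and only if $H$ belongs to
\[
\cN(L^*)=\{H\in\SN:\ H_{i,j}=0\text{ whenever }i\sim_{L^*}j\}.
\]
In particular, $\diff^2\Phi(L^*)$ is negative definite if and only if $L^*$ is irreducible.
\end{theorem}

\subsection{Size of the curvature}

When $L^*$ is irreducible, the MLE is asymptotically normal up to signs, and its asymptotic covariance is the inverse of the Fisher information~\cite[Theorem~15]{BMRU17a}. This covariance can be large: for a family of tridiagonal kernels with constant diagonals, the smallest eigenvalue of the Fisher information is exponentially small in $N$~\cite[Proposition~4]{BMRU17b}. Our method shows that no faster decay is possible for kernels that are scaled in the same way.

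\begin{proposition}\label{prop:lower}
Let $0<\alpha\le1\le\beta$. Let $L^*\in\SSN$ be irreducible, with $\|L^*\|\le\beta$ and with all nonzero off-diagonal entries at least $\alpha$ in absolute value. Then, for all $H\in\SN$,
\[
-\diff^2\Phi(L^*)(H,H)\ \ge\ \Big(\frac{\alpha}{12\beta}\Big)^{5N}\max_{i,j}H_{i,j}^2\ \ge\ \frac1{N^2}\Big(\frac{\alpha}{12\beta}\Big)^{5N}\|H\|_F^2 .
\]
\end{proposition}

\section{Conclusion and open problems}
\label{sec:conclusion}

We have derived the null space of the Fisher information from one determinantal identity, with connectivity used only to make a single matrix diagonally dominant. We have not tried to optimize the constants in Proposition~\ref{prop:lower}. It would be interesting to know whether $N$ can be replaced in the exponent by a smaller parameter of $\cG_{L^*}$, such as the length of its longest induced path.

\section{Proofs}
\label{sec:proofs}

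Throughout this section, we write $L$ for $L^*$.

\subsection{An identity for diagonal shifts}

For $v\in\R^N$ with no zero coordinate, set
\begin{equation}\label{eq:shift}
x_j=-\frac{(Lv)_j}{v_j}\quad(j\in[N]),\qquad A=L+\Diag(x),
\end{equation}
so that $Av=0$. Recall that $A'$ is $A$ without its first row and column.

\begin{lemma}\label{lem:key}
For all $H\in\SN$, as $t\to0$,
\[
\det(A+tH)=t\,(v^\top Hv)\,\frac{\det A'}{v_1^2}+O(t^2).
\]
\end{lemma}

\begin{proof}
Let $P$ be the identity matrix with its first column replaced by $v$, so that $\det P=v_1$. Since $Av=0$ and $A$ is symmetric,
\[
P^\top(A+tH)P=\begin{pmatrix}t\,v^\top Hv&O(t)\\ O(t)&A'+O(t)\end{pmatrix}.
\]
Take determinants.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Write $p_J=p_J(L+tH)$, and let dots denote derivatives in $t$. At $t=0$, since $\sum_J\ddot p_J=0$,
\begin{equation}\label{eq:fisher}
\diff^2\Phi(L)(H,H)=\sum_J\Big(\ddot p_J-\frac{\dot p_J^{\,2}}{p_J}\Big)=-\sum_J\frac{\dot p_J^{\,2}}{p_J}\le0 .
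\end{equation}
Equality means that every $\dot p_J$ is zero. The probabilities are smooth functions of the principal minors, and conversely $\det(L_J+tH_J)=p_J/p_\emptyset$. So equality holds if and only if
\begin{equation}\label{eq:flat}
\frac{\diff}{\diff t}\det(L_J+tH_J)\Big|_{t=0}=0\qquad\text{for all }J\subseteq[N].
\end{equation}

If $H\in\cN(L)$, then~\eqref{eq:flat} holds. Indeed, the derivative equals $\det(L_J)\Tr(L_J^{-1}H_J)$, where $L_J^{-1}$ vanishes on pairs from different blocks and $H_J$ vanishes on all other pairs.

Conversely, assume~\eqref{eq:flat}. We must show that $H_B=0$ for each block $B$. As $(L_B,H_B)$ also satisfies~\eqref{eq:flat}, we may assume that $B=[N]$. By~\eqref{eq:expand}, $\det(A+tH)$ is a linear combination of the principal minors of $L+tH$, with coefficients that do not depend on $t$. Its derivative at $0$ therefore vanishes, and Lemma~\ref{lem:key} gives
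\begin{equation}\label{eq:product}
(v^\top Hv)\,\det A'=0\qquad\text{for every $v$ with no zero coordinate.}
\end{equation}
Since $\cG_L$ is connected, we can number its vertices so that each $j\ge2$ has a neighbor $k<j$. Take $v=(\varepsilon,\varepsilon^2,\dots,\varepsilon^N)$. For each $j\ge 2$,
\[
x_j=-\sum_k L_{j,k}\,\varepsilon^{k-j}
\]
then has a pole at $\varepsilon=0$. As $\varepsilon\downarrow0$, the diagonal entries of $A'$ thus tend to infinity in absolute value while its other entries stay fixed, so $\det A'\ne0$ for small $\varepsilon$. By continuity, $\det A'\neq0$ on a nonempty open set of vectors $v$. By~\eqref{eq:product}, the quadratic form $v^\top Hv$ vanishes on that set. Hence $H=0$.

The last assertion follows because $\cN(L)=\{0\}$ exactly when $L$ has one block. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Let $v$, $x$ and $A$ be as in~\eqref{eq:shift}, and put $w_J=\prod_{j\notin J}x_j$. By~\eqref{eq:expand}, $\sum_Jp_Jw_J=\det(A+tH)/\det(I+L+tH)$. Lemma~\ref{lem:key} and~\eqref{eq:expand} then give, at $t=0$,
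\[
\sum_J\dot p_Jw_J=\frac{(v^\top Hv)\det A'}{v_1^2\det(I+L)},\qquad
\sum_Jp_Jw_J^2=\frac{\det(L+\Diag(x)^2)}{\det(I+L)} .
\]
By~\eqref{eq:fisher} and the Cauchy--Schwarz inequality (that is, the Cram\'er--Rao bound for the statistic $w$),
\begin{equation}\label{eq:CR}
-\diff^2\Phi(L)(H,H)\ge\frac{(v^\top Hv)^2\,(\det A')^2}{v_1^4\,\det(I+L)\,\det(L+\Diag(x)^2)} .
\end{equation}

Number the vertices as in the previous proof. Let $\delta=\alpha/(12\beta)\le1/12$, and take $v_j=\delta^{j-1}\xi_j$ with $\xi\in[1,3]^N$. For every $k$ we have
\[
\beta\sum_{l>k}v_l\le\frac{3\beta\delta}{1-\delta}\,v_k\le\frac\alpha2\,v_k .
\]
All entries of $L$ are at most $\beta$ in absolute value, so the case $k=1$ gives $|x_1|\le2\beta$. For $j\ge2$, let $k$ be the smallest index with $L_{j,k}\ne0$. Then $k<j$, and
\[
|x_j|\ge\frac\alpha2\cdot\frac{v_k}{v_j}\ge\frac{\alpha}{6\delta}=2\beta .
\]
Thus $A'=\Diag(x)'(I+E)$ with $\|E\|\le1/2$. Using also Hadamard's inequality and $L_{j,j}\le\beta^2$, we obtain
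\[
(\det A')^2\ge\prod_{j\ge2}\frac{x_j^2}{4},\qquad
\det(L+\Diag(x)^2)\le5\beta^2\prod_{j\ge2}\frac{5x_j^2}{4},\qquad
\det(I+L)\le(2\beta)^N .
\]
Since $v_1\le3$, writing $q(\xi)=v^\top Hv$, we deduce from~\eqref{eq:CR} that
\[
-\diff^2\Phi(L)(H,H)\ge\frac{q(\xi)^2}{81\beta^2(10\beta)^N}.
\]

Finally, fix $i,j\in[N]$, possibly equal. With $\mathbf 1=(1,\dots,1)$ and $e_1,\dots,e_N$ the standard basis,
\[
q(\mathbf 1+e_i+e_j)-q(\mathbf 1+e_i)-q(\mathbf 1+e_j)+q(\mathbf 1)=2\delta^{i+j-2}H_{i,j}.
\]
All four points lie in $[1,3]^N$, and one of them satisfies $|q(\xi)|\ge\delta^{2N-2}|H_{i,j}|/2$. Therefore
\[
-\diff^2\Phi(L)(H,H)\ge\frac{\delta^{4N-4}H_{i,j}^2}{324\beta^2(10\beta)^N}\ge\delta^{5N}H_{i,j}^2,
\]
because $\delta^{-4}\ge324\beta^2$ and $\delta\le1/(10\beta)$. The second inequality of the proposition follows from $\|H\|_F^2\le N^2\max_{i,j}H_{i,j}^2$. \qed

\begin{thebibliography}{BMRU17b}

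\bibitem[AlA26]{AlA26}
A.~Al Ahmadieh.
On the fibers of the principal minor map and an application to stable polynomials.
\emph{J. Algebra}, 685:46--61, 2026.

\bibitem[AV21]{AV21}
A.~Al Ahmadieh and C.~Vinzant.
Characterizing principal minors of symmetric matrices via determinantal multiaffine polynomials.
arXiv:2105.13444, 2021.

\bibitem[BMRU17a]{BMRU17a}
V.-E. Brunel, A.~Moitra, P.~Rigollet, and J.~Urschel.
Maximum likelihood estimation of determinantal point processes.
arXiv:1701.06501, 2017.

\bibitem[BMRU17b]{BMRU17b}
V.-E. Brunel, A.~Moitra, P.~Rigollet, and J.~Urschel.
Rates of estimation for determinantal point processes.
In \emph{Conference on Learning Theory}, 2017. arXiv:1706.00961.

\bibitem[GBDK19]{GBDK19}
M.~Gartrell, V.-E. Brunel, E.~Dohmatob, and S.~Krichene.
Learning nonsymmetric determinantal point processes.
arXiv:1905.12962, 2019.

\bibitem[HL84]{HL84}
D.~J. Hartfiel and R.~Loewy.
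On matrices having equal corresponding principal minors.
\emph{Linear Algebra Appl.}, 58:147--167, 1984.

\bibitem[HY24]{HY24}
H.~Hino and K.~Yano.
An embedding structure of determinantal point process.
\emph{Information Geometry}, 7(2):523--542, 2024.

\bibitem[HY26]{HY26}
H.~Hino and K.~Yano.
From DPPs to $k$-DPPs: identifiability analysis via spectral decomposition.
arXiv:2605.25526, 2026.

\bibitem[KT12]{KT12}
A.~Kulesza and B.~Taskar.
Determinantal point processes for machine learning.
\emph{Found. Trends Mach. Learn.}, 5(2--3):123--286, 2012.

\bibitem[Mac75]{Mac75}
O.~Macchi.
The coincidence approach to stochastic point processes.
\emph{Adv. in Appl. Probab.}, 7(1):83--122, 1975.

\end{thebibliography}

\end{document}
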